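\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\red}{\mathfrak{r}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\tU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\eF}{\mathcal{F}}
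\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\tE}{\tilde{\mathscr{E}}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Nak}{\mathsf{N}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\dre}{\delta^{\mathrm{re}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\begin{center}
{\large\bf Categorical actions on quantized quiver varieties\\ of arbitrary period}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
{\small
\begin{quote}
\noindent{\em Abstract.}
Webster lifted Nakajima's action of a symmetric Kac--Moody algebra to a categorical action on modules over quantized quiver varieties, provided that the period of the quantization is integral. We remove this hypothesis. For every period, the subalgebra generated by the integral real roots acts categorically by Harish-Chandra bimodules, whose characteristic cycles are those of Nakajima. No further root $\mathfrak{sl}_2$ acts in this way. The construction uses cuspidal D-modules, and it also applies to quivers with loops and to imaginary roots.
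\end{quote}}
\bigskip

\tableofcontents

Let $\Gamma$ be a finite quiver without loops, $I$ its set of vertices and $\fg$ its Kac--Moody algebra. For each dominant weight $\la$, Nakajima \cite{Nak} defined a homomorphism $\Nak$ from $\dot U(\fg)$ to a convolution algebra of Lagrangian cycles in products of the quiver varieties $\fM^\la_\mu$. Webster \cite[Th.~A]{Web} lifted $\Nak$ to a 2-functor from the 2-category of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} to bimodules over quantizations of these varieties. He assumed that the quantizations have integral period, and our purpose is to remove that assumption.

Both the target and the source of his 2-functor have versions which depend on a parameter $\chi\in\C^I$:
\begin{itemize}
\item Hamiltonian reduction at $\chi$ gives a quantization of each $\fM^\la_\mu$, and bimodules over these form a 2-category $\cQ^\la_\chi$. By Kirwan surjectivity \cite{MNkir}, every period arises from some $\chi$.
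\item Call a root $\be=\sum\be_i\al_i$ {\bf integral} if $\chi(\be)=\sum\chi_i\be_i$ is an integer. The Cartan subalgebra and the integral real root spaces generate the {\bf integral subalgebra} $\fg_\chi\subset\fg$. It has its own simple roots, and hence its own Kac--Moody 2-category $\tU_\chi$.
\end{itemize}

\begin{maintheorem}\label{th:A}
For every $\chi\in\C^I$ and every dominant weight $\la$, there is a 2-functor $\tU_\chi\to\cQ^\la_\chi$. Its values are complexes of Harish-Chandra bimodules, and their characteristic cycles give the restriction of $\Nak$ to $\fg_\chi$.

The algebra $\fg_\chi$ cannot be enlarged: if $e,f\in\fg$ are opposite root vectors generating a copy of $\mathfrak{sl}_2$, and the restriction of $\Nak$ to this copy has such a lift for all $\la$, then $e,f\in\fg_\chi$.
\end{maintheorem}

Webster's theorem is the case $\chi\in\Z^I$. For other $\chi$, he obtains an action of the subalgebra generated by the integral \emph{vertices} \cite[\S 3.1]{Web}. The closest later work is that of Bezrukavnikov and Losev \cite{BL}, where $\fg_\chi$ is the subject of the main conjecture. They attach a pair of functors to each simple root of $\fg_\chi$, by moving it to a vertex with reflection isomorphisms and wall-crossing functors, and they compute the effect on Grothendieck groups. This treats one root at a time, and does not supply the 2-morphisms and relations between different roots.

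One cannot in general move all the simple roots of $\fg_\chi$ to vertices at once. If $\Gamma$ has type $E_8$ and all $\chi_i=1/2$, then no vertex is integral, while $\fg_\chi=\mathfrak{so}_{16}$ is a proper subalgebra of full rank. For the Kronecker quiver with $\chi=(0,1/k)$ and $k\geq2$, the simple roots of $\fg_\chi$ are $\al_0$ and $k\delta-\al_0$, and again no such move is possible.

We therefore construct all the functors uniformly, as Hall multiplication by certain {\bf cuspidal} twisted D-modules on the unframed moduli stacks, and deduce the relations from cuspidality. This argument allows loops and imaginary roots, for which the Kac--Moody 2-category is replaced by its Borcherds analogue.

\begin{maintheorem}\label{th:B}
Let $\Gamma$ be any finite quiver, possibly with loops, and let $\chi$ and $\la$ be arbitrary. Every cuspidal system of $\chi$-twisted D-modules (Definition~\ref{def:cusp}) defines a 2-functor to $\cQ^\la_\chi$ from the 2-category whose simple roots are the dimension vectors of its members.
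\end{maintheorem}

We make no claim about characteristic cycles in this generality. Also, the optimality in Theorem~\ref{th:A} concerns categorical actions; we do not study the upper bound on Grothendieck groups in \cite[Conj.~1.1]{BL}.

Several earlier ideas enter the proof. Theorem~\ref{th:A} is an analogue of the endoscopy of Lusztig and Yun \cite{LY}, where non-integral reflections likewise give equivalences. That cuspidal elements of a Hall algebra behave as simple root vectors is due to Sevenhant and Van den Bergh \cite{SV}. For $\chi=0$ and sheaves attached to vertices, the KLR relations were proved in \cite{VV,RouQH}, and in \cite{KKP} for quivers with loops; actions on localized categories of such sheaves appear in \cite{Zhe,FLX}. Our derivation of these relations resembles the use of $R$-matrices in \cite{KKK}. For the commutation relations we use a geometric form of the two-term resolution of Kang and Kashiwara \cite{KK}, which was extended to Borcherds data in \cite{KKO}. To apply it, we describe unstable modules by induction. This combines a form of the vanishing theorem of McGerty and Nevins \cite{MNt,MNmorse} with the window argument of \cite{SpV,HS}; compare \cite{Gun} for the adjoint representation.

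\subsection*{Notation}
From now on $\Gamma$ may have loops, unless we say otherwise. We write
\[\langle c,d\rangle=\sum_ic_id_i-\sum_{i\to j}c_id_j,\qquad (c,d)=\langle c,d\rangle+\langle d,c\rangle .\]
Fix a weight lattice containing $\Z^I=\bigoplus\Z\al_i$, with coroots satisfying $\al_i^\vee(\al_j)=(\al_i,\al_j)$. Put $\be^\vee=\sum\be_i\al_i^\vee$ and $w_i=\al_i^\vee(\la)\geq0$. If there is no loop at $i$, then $s_i$ is the reflection in $\al_i$, and $s_i\chi=\chi\circ s_i$.

Categories of D-modules on stacks are the unbounded dg categories of \cite{DG}. All functors are derived, $f_*$ is the de Rham pushforward, and $\DD$ is Verdier duality. A functor is {\bf continuous} if it preserves direct sums.

\section{The 2-category $\tU_\chi$}

Let $(\be_a)_{a\in A}$ be a family of non-zero vectors in $\N^I$, possibly infinite or linearly dependent, such that
\begin{equation}\label{eq:cartan}
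(\be_a,\be_a)\leq2,\qquad(\be_a,\be_b)\leq0\quad\text{for }a\neq b .
\end{equation}
Call $a$ {\bf real} if $(\be_a,\be_a)=2$. Let $\dre_{ab}$ be $1$ if $a=b$ is real, and $0$ otherwise. Put $Q_{ab}=0$ if $\dre_{ab}=1$, and otherwise
\[Q_{ab}(u,v)=(-1)^{\langle\be_a,\be_b\rangle}(u-v)^{-(\be_a,\be_b)} .\]

\begin{definition}\label{def:U}
The additive $\C$-linear 2-category $\tU(A)$ has the weights as objects. It is generated by
\begin{itemize}
\item 1-morphisms $\eF_a\colon\mu\to\mu-\be_a$ and right adjoints $\eE_a$, with unit $\iota$ and counit $\epsilon$;
\item 2-morphisms $y\colon\eF_a\to\eF_a$ and $\psi\colon\eF_b\eF_a\to\eF_a\eF_b$.
\end{itemize}
Number the factors of a composite in the order in which they are applied. On $\eF_b\eF_a$ and on $\eF_{a'}\eF_b\eF_a$ we impose the {\bf KLR relations}
\begin{gather}
\psi y_1-y_2\psi=y_1\psi-\psi y_2=\dre_{ab},\qquad\psi^2=Q_{ab}(y_1,y_2),\label{eq:klr1}\\
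\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\dre_{aa'}\,\frac{Q_{ab}(y_1,y_2)-Q_{ab}(y_3,y_2)}{y_1-y_3}.\label{eq:klr2}
\end{gather}
Let $\sigma=(\eE_b\eF_a\epsilon)(\eE_b\psi\eE_b)(\iota\eF_a\eE_b)$. For each source weight $\mu$, with $n=\be_a^\vee(\mu)$, we invert the 2-morphisms
\begin{align}
\sigma&\colon\eF_a\eE_b\to\eE_b\eF_a&&\text{if }a\neq b,\label{eq:inv1}\\
(\sigma,\iota,y\iota,\dots,y^{n-1}\iota)&\colon\eF_a\eE_a\oplus1_\mu^{\oplus n}\to\eE_a\eF_a&&\text{if }n\geq0,\label{eq:inv2}\\
(\sigma,\epsilon,\epsilon y,\dots,\epsilon y^{-n-1})&\colon\eF_a\eE_a\to\eE_a\eF_a\oplus1_\mu^{\oplus-n}&&\text{if }n<0.\label{eq:inv3}
\end{align}
\end{definition}

If every index is real, this is Rouquier's 2-category \cite{Rou}, which agrees with that of \cite{KL} by \cite{Bru}. We give $y$ degree $2$, $\psi$ degree $-2\langle\be_b,\be_a\rangle$, and $\iota,\epsilon$ degree $0$. This differs from the usual grading by shifts of the 1-morphisms. All degrees are even, so no Koszul signs will occur.

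Let $(\Pi_\chi)_{\chi\in\C^I}$ be the smallest family of subsets of $\Z^I$ such that $\al_i\in\Pi_\chi$ if $\chi_i\in\Z$, and $s_i\Pi_\chi=\Pi_{s_i\chi}$ if $\chi_i\notin\Z$ and there is no loop at $i$.

\begin{lemma}\label{lem:roots}
Assume that $\Gamma$ has no loops. Then $\Pi_\chi$ consists of positive integral real roots and satisfies \eqref{eq:cartan}. The Cartan subalgebra and the root spaces for $\pm\Pi_\chi$ generate $\fg_\chi$.
\end{lemma}
\begin{proof}
Let $\Delta_\chi$ be the set of positive integral real roots. If $\chi_i\notin\Z$, then $s_i$ is a bijection $\Delta_\chi\to\Delta_{s_i\chi}$. By induction, each $\be\in\Pi_\chi$ lies in $\Delta_\chi$, and $s_\be$ permutes $\Delta_\chi\setminus\{\be\}$. If $\be\neq\gamma$ in $\Pi_\chi$ had $(\be,\gamma)=k>0$, then $s_\be\gamma+s_\gamma\be=(1-k)(\be+\gamma)$ would be positive, which is absurd.

For the last claim, it suffices to show that the group generated by the reflections in $\Pi_\chi$ moves any $\gamma\in\Delta_\chi$ into $\Pi_\chi$. We induct on the height of $\gamma$, for all $\chi$ together. If $\gamma$ is not a simple root of $\fg$, choose $s_i$ lowering its height. If $\chi_i\in\Z$, then $s_i$ belongs to our group. If not, apply the inductive hypothesis to $s_i\gamma\in\Delta_{s_i\chi}$ and conjugate by $s_i$.
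\end{proof}

Thus $\Pi_\chi$ is the set of simple roots of $\fg_\chi$, and we put $\tU_\chi=\tU(\Pi_\chi)$.

\section{Quiver varieties}

Add to $\Gamma$ a vertex $\infty$ and $w_i$ arrows $i\to\infty$, and extend $\langle-,-\rangle$ accordingly. A dimension vector is {\bf unframed} if it lies in $\N^I$, and {\bf framed} if it has the form $m=\al_\infty+v$ with $v\in\N^I$. To $m$ we attach the weight $\mu=\la-v$, so that
\begin{equation}\label{eq:n}
\be^\vee(\mu)=-(m,\be)\qquad\text{for }\be\in\Z^I .
\end{equation}
For $c$ of either kind, let $E_c$ be the space of representations of dimension $c$, let $G_c=\prod_{i\in I}\mathrm{GL}(c_i)$, and let $X_c=E_c/G_c$. Write $\mathscr V_i$ for the tautological bundles. Let $\sD_c$ be the category of D-modules on $X_c$ twisted by $\sum\chi_ic_1(\mathscr V_i)$, that is, of $(G_c,\chi)$-equivariant D-modules on $E_c$.

Suppose at most one of $c,d$ is framed. Let $X_{c,d}$ be the stack of short exact sequences with subobject of dimension $c$ and quotient of dimension $d$. In the diagram
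\[X_c\times X_d\xleftarrow{\ q\ }X_{c,d}\xrightarrow{\ p\ }X_{c+d},\]
the map $p$ is representable and proper, and $q$ is a vector bundle stack of rank $-\langle d,c\rangle$. The twist is additive in exact sequences, so we have a functor and its continuous right adjoint
\[\Ind_{c,d}=p_*q^!,\qquad\Res_{c,d}=q_*p^![2\langle d,c\rangle].\]
The {\bf Hall product} $M*N=\Ind(M\boxtimes N)$ is associative and preserves bounded coherent complexes. We need the usual Mackey formula (compare \cite[\S9.2]{Lus}).

\begin{lemma}\label{lem:mackey}
For $M\in\sD_c$ and $N\in\sD_d$, the complex $\Res_{c',d'}(M*N)$ has a natural finite filtration with pieces
\[(\Ind_{c_1,d_1}\boxtimes\Ind_{c_2,d_2})(\Res_{c_1,c_2}M\boxtimes\Res_{d_1,d_2}N)\,[2\langle c_2,d_1\rangle],\]
indexed by the decompositions $c=c_1+c_2$, $d=d_1+d_2$ with $c_1+d_1=c'$.
\end{lemma}
\begin{proof}
By base change, $\Res\circ\Ind$ is computed on the stack of representations $V$ with subrepresentations $U,U'$ of dimensions $c,c'$. Stratify it by $c_1=\dim U\cap U'$ and use the triangles $i_*i^!\to1\to j_*j^*$; thus closed strata give subobjects and open strata give quotients. Each stratum maps to the stack of the four induced exact sequences, with middle terms $U,V/U,U',V/U'$. This map $f$ forgets only the matrix blocks from $V/(U+U')$ to $U\cap U'$. It is an affine bundle stack of rank $-\langle d_2,c_1\rangle$, so $f_*f^!=[-2\langle d_2,c_1\rangle]$. Base change now gives the formula, since
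\[\langle d',c'\rangle-\langle d_2,c_1\rangle-\langle c_2,c_1\rangle-\langle d_2,d_1\rangle=\langle c_2,d_1\rangle.\qedhere\]
\end{proof}

Fix a framed vector $m$, and write $E=E_m$ and $G=G_m$. A point of $T^*E$ is a representation of the doubled quiver. It is {\bf stable} if it has no non-zero unframed subrepresentation; this is GIT stability for the character $\theta=\prod\det$. The group $G$ acts freely on the stable locus, whose Hamiltonian reduction is the quiver variety $\fM^\la_\mu$ \cite{Nak}. A module in $\sD_m$ is {\bf unstable} if the singular supports of its coherent submodules contain no stable points.

For a dominant weight $\nu$ of $G$ and $N\in\sD_m$, let $N_\nu$ be the multiplicity space in $\Gamma(E,N)$ of the simple $G$-module $L(\nu)$. The functor $N\mapsto N_\nu$ is t-exact and continuous. It is corepresented by $P_\nu$, the Koszul complex of $D(E)\otimes L(\nu)$ for the quantum moment map. If $N$ is a coherent module with a good filtration, then $\gr N$ defines a coherent sheaf on $\fM^\la_\mu$. For $\ell\gg0$, the space $\gr N_{\nu+\ell\theta}$ consists of the sections of this sheaf, twisted by a fixed vector bundle and by the $\ell$th power of an ample line bundle. So for any given $\nu$,
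\begin{equation}\label{eq:unstable}
\text{a coherent module $N$ is unstable}\iff N_{\nu+\ell\theta}=0\text{ for }\ell\gg0 .
\end{equation}

Let $\sJ\subset\sD_m$ be the localizing subcategory generated by the images of $\Ind_{\gamma,m-\gamma}$ for all unframed $\gamma\neq0$. Its right orthogonal $\sJ^\perp$ is the common kernel of the functors $\Res_{\gamma,m-\gamma}$. Let $\red\colon\sD_m\to\sA_\mu:=\sD_m/\sJ$ be the quotient functor. Its right adjoint $\red_*$ identifies $\sA_\mu$ with $\sJ^\perp$. If $\la-\mu\notin\N^I$, we put $\sA_\mu=0$.

\begin{proposition}\label{prop:window}
A complex lies in $\sJ$ if and only if its cohomology is unstable. The category $\sA_\mu$ is the derived category of its heart, and the heart has a coherent projective generator. The compact objects of $\sA_\mu$ are the bounded coherent complexes.
\end{proposition}
\begin{proof}
Given $\gamma$, write $X_{\gamma,m-\gamma}=E^+/G^+$ and $X_\gamma\times X_{m-\gamma}=E^0/G^0$, using block triangular and block diagonal matrices. Let $t$ be the cocharacter which scales the subspace of dimension $\gamma$. Let $S_\pm\subset E\oplus E^*\subset D(E)$ be the subspaces of $t$-weight $\pm1$.

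\emph{Step 1: for each $\nu$, the functor $N\mapsto N_{\nu+\ell\theta}$ kills $\sJ$ for all $\ell\gg0$.}
It suffices to consider $N=\Ind N'$ with $N'$ a module. The relative de Rham complex of $G/G^+$ computes $N$ from a $G^+$-module whose $t$-weights are, up to a fixed shift, those of $N'\otimes\operatorname{Sym}S_-$. Since $t$ acts trivially on $E^0$, it acts on $N'$ with a single weight determined by $\chi$. So these weights are bounded above independently of $N'$. The $t$-weights of $L(\nu+\ell\theta)$ tend to $+\infty$, and the claim follows by Frobenius reciprocity.

\emph{Step 2: there is a finite set $\mathbb W$ of dominant weights with the following property. If $N\in\sJ^\perp$ and, for some $\ell$, we have $N_{\nu+\ell\theta}=0$ for all $\nu\in\mathbb W$, then $N=0$.}
Identify weights with $\Z^r$, where $r=\sum v_i$, and let $\rho$ be the half sum of the positive roots of $G$. For $\xi\in\rho+\Z^r$, put $N(\xi)=N_\nu$ if $\xi$ is conjugate to $\nu+\rho$ under the Weyl group, and $N(\xi)=0$ if $\xi$ is singular.

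Take any non-empty set $\Sigma$ of basis vectors, and use their span as the subspace of dimension $\gamma$. Up to shift, the complex underlying $\Res_{\gamma,m-\gamma}N$ is the Koszul complex $N\otimes\bigwedge^\bullet S_+$. This is therefore an acyclic complex of $G^+$-modules. Apply $\RHom_B(\C_{\xi-\rho_B},-)$, where $B\subset G^+$ is a Borel subgroup containing the diagonal torus. By Bott's theorem, we obtain an acyclic complex filtered by shifts of the $N(\xi-s)$, where $s$ runs over the sums of subsets of the weights of $S_+$. It is impossible that exactly one piece is non-zero. Apply this to the empty subset, and to the full subset after translating $\xi$. We find that if $N(\xi)\neq0$, then for each choice of sign there is a non-empty subset with $N(\xi\mp s)\neq0$.

Suppose $N\neq0$. Choose $\xi$ with $N(\xi)\neq0$ such that $\xi'=\xi-\ell\theta$ has minimal Euclidean norm. Put $C=\dim E\geq\dim S_+$. Suppose two consecutive elements of the set $\{0,\xi'_1,\dots,\xi'_r\}$ differ by more than $C$, and let $\Sigma$ consist of the indices on the side of this gap away from $0$. The weights of $S_+$ have the form $\varepsilon_k$ or $\varepsilon_k-\varepsilon_l$ with $k\in\Sigma$ and $l\notin\Sigma$. So their inner products with $\xi'$ are all $>C$ or all $<-C$. For the appropriate sign and any sum $s$ of $j$ of these weights, $1\leq j\leq C$, we get
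\[|\xi'\mp s|^2<|\xi'|^2-2jC+2j^2\leq|\xi'|^2 .\]
This contradicts minimality. Hence all $|\xi'_k|\leq rC$, which defines the set $\mathbb W$.

\emph{Step 3.} Every $N$ lies in a triangle $N'\to N\to N''$ with $N'\in\sJ$ and $N''\in\sJ^\perp$. By Steps 1 and 2, for each sufficiently large $\ell$,
\[\sJ=\{N\mid N_{\nu+\ell\theta}=0\text{ for all }\nu\in\mathbb W\}.\]
This is a condition on cohomology, closed under subquotients and unions. With Step 1 and \eqref{eq:unstable}, it proves the first claim. In particular, $\sA_\mu$ has a t-structure for which $\red$ is t-exact.

Fix such an $\ell$. The sum of the $P_{\nu+\ell\theta}$ for $\nu\in\mathbb W$ is left orthogonal to $\sJ$. So its image $P\in\sA_\mu$ is a compact generator, and $\RHom(P,-)$ is t-exact. The moment map is a submersion on the stable locus, so the Koszul complex $P$ lies in the heart. Thus $\sA_\mu$ is the derived category of modules over the noetherian ring $\End(P)$.

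It remains to see that this ring has finite global dimension. Let $N,N'$ be coherent modules with good filtrations. Resolve $N$ modulo $\sJ$ by finite sums of modules $H^0(P_{\ell\theta})$, compatibly with filtrations and with each $\ell$ large. By Step 1 this is a projective resolution of $\red N$, and so gives a filtered complex computing $\Ext^\bullet(\red N,\red N')$. By Serre vanishing, its associated graded computes $\Ext^\bullet(\gr N,\gr N')$ on the smooth variety $\fM^\la_\mu$. This vanishes in degrees above $2\dim\fM^\la_\mu$.
\end{proof}

Let $\A_\mu$ be the quantization of $\fM^\la_\mu$ obtained by Hamiltonian reduction at $\chi$. Coherent $\A_\mu$-modules (that is, good $\C^*$-equivariant modules) form the quotient of the coherent modules in $\sD_m$ by the unstable ones; see \cite[\S5]{BPW} and \cite[\S2]{BL}. So $\sA_\mu$ is the derived category of quasi-coherent $\A_\mu$-modules, and $\red$ is the Kirwan functor. One may use either the order or the Bernstein filtration here. The unstable modules are the same by \eqref{eq:unstable}, and the modules whose cycles we compute are monodromic, so that their cycles are also the same.

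\begin{definition}
The 2-category $\cQ^\la_\chi$ has the weights as objects. Its 1-morphisms $\mu\to\mu'$ are complexes of quasi-coherent $\A_{\mu'}\boxtimes\A_\mu^{op}$-modules, composed by convolution. Its 2-morphisms are the $\Ext$ groups between them.
\end{definition}

We regard these 1-morphisms as continuous dg functors $\sA_\mu\to\sA_{\mu'}$, by the standard formalism of kernels. Namely, $\DD$ identifies the dual of $\sD_m$ with the category for the twist $-\chi$, and continuous functors are given by D-modules on products \cite[\S8]{DG}. The subcategory $\sJ$ is generated by compact objects, because $\Res$ is continuous, and $\DD$ preserves singular supports. So the duality descends to $\sA_\mu$, where it is the tensor product pairing of right and left $\A_\mu$-modules. In general, if a functor $F$ preserves compact objects, its right adjoint is dual to $\DD F\DD$. This has two consequences:
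\begin{itemize}
\item[(K1)] If $\tilde F\colon\sD_m\to\sD_{m'}$ has kernel $\mathcal K$, then $\red\tilde F\red_*$ is given by the bimodule $\red\mathcal K$.
\item[(K2)] If $F\colon\sA_\mu\to\sA_{\mu'}$ preserves compact objects, then the bimodule of its right adjoint is the transpose of the bimodule of $\DD F\DD$.
\end{itemize}

\section{Hecke correspondences and categorical actions}

Let $K\in\sD_\be$ be a bounded holonomic complex, with $\be\neq0$ unframed. By associativity, $M\mapsto M*K$ preserves $\sJ$. So it induces a {\bf Hecke functor}
\[\sF_K\colon\sA_\mu\to\sA_{\mu-\be}.\]
By Proposition~\ref{prop:window}, this functor preserves compact objects. Hence its right adjoint $\sE_K$ is continuous and has finite cohomological amplitude.

Let $p_1,p_2,p_3$ be the maps from $X_{m,\be}$ to $X_m,X_{m+\be},X_\be$. By (K1), the bimodule of $\sF_K$ is
\begin{equation}\label{eq:kernel}
\red\big((p_1\times p_2)_*\,p_3^!K\big).
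\end{equation}
Since $p$ is proper and $q$ is smooth, (K2) shows that the bimodule of $\sE_K$ is the transpose of that of $\sF_{\DD K}$, up to an even shift. For $\chi=0$ and $K$ the dualizing sheaf of $X_{\al_i}$, these are shifts of Webster's bimodules.

\begin{definition}\label{def:cusp}
We call $K$ {\bf cuspidal} if $\Ext^\bullet(K,N)=0=\Ext^\bullet(N,K)$ whenever $N$ is in the image of some $\Ind_{c,d}$ with $c,d\neq0$. We call $K$ {\bf exceptional} if $\Ext^\bullet(K,K)=\C[y]$ with $y$ of degree $2$, and the total Chern class of each $\mathscr V_i$ acts on $K$ by $(1+y)^{\be_i}$.

A {\bf cuspidal system} is a family of exceptional cuspidal objects $K_a\in\sD_{\be_a}$, $a\in A$, such that $\Ext^\bullet(K_a,K_b)=0$ whenever $a\neq b$ and $\be_a=\be_b$.
\end{definition}

For example, let $S$ be a simple representation of $\Gamma$ with $\chi(\dim S)\in\Z$. It defines a closed substack $B\C^*$ on which the twist is trivial, and which does not meet the image of any $X_{c,d}$ with $c,d\neq0$. The pushforwards of the dualizing sheaves of these substacks form a cuspidal system. It includes imaginary roots when $\Gamma$ has oriented cycles and $\chi$ is suitable.

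The precise form of Theorem~\ref{th:B} is the following.

\begin{theorem}\label{th:2functor}
The dimension vectors of a cuspidal system $(K_a)_{a\in A}$ satisfy \eqref{eq:cartan}. There is a graded 2-functor $\tU(A)\to\cQ^\la_\chi$ with $\eF_a\mapsto\sF_{K_a}$ and $\eE_a\mapsto\sE_{K_a}$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. In the rest of this section we deduce Theorem~\ref{th:A}.

\subsection{The simple roots of $\fg_\chi$}
For a regular holonomic complex $K$, let $\eu(K)$ be the constructible function of Euler characteristics of its $!$-fibers. By Kashiwara's index theorem, $\eu(K)$ and the characteristic cycle $\CC(K)$ determine each other linearly. Under $\eu$, pullback and representable pushforward become pullback and Euler integration of functions, whatever the twist. In particular, $\eu$ takes the Hall product to the Hall product of functions.

If $\Gamma$ has no loops, let $1_i$ be the function $1$ on $X_{\al_i}$. For a word $\Bi$ in $I$, the product $1_\Bi=1_{i_1}*\cdots*1_{i_n}$ equals $\eu(L_\Bi)$, where $L_\Bi$ is the corresponding product of untwisted dualizing sheaves. The singular support of $L_\Bi$ consists of nilpotent representations \cite[\S13]{Lus91}. We say that $K$ is of {\bf Lie type} if it is a shift of a regular holonomic module and $\eu(K)$ is a Lie polynomial in the $1_i$. Then $\CC(K)$ is a combination of the $\CC(L_\Bi)$, so $K$ also has nilpotent singular support.

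\begin{proposition}\label{prop:exist}
For each $\be\in\Pi_\chi$ there is an exceptional cuspidal object $C_\be\in\sD_\be$. If $\Gamma$ has no loops, it can be chosen of Lie type.
\end{proposition}
\begin{proof}
If $\be=\al_i$ and $\chi_i\in\Z$, then $X_\be$ is the product of an affine space and $B\C^*$, the twist is trivial, and we take the dualizing sheaf. By the definition of $\Pi_\chi$, it now suffices to carry such objects through changes of orientation and through reflections at non-integral sources.

\emph{Change of orientation.} Reverse an arrow $h\colon i\to j$, and mark objects for the new quiver with a prime. The partial Fourier transform is a t-exact equivalence $\sD_c\to\sD'_c$ which preserves holonomicity and commutes with Chern classes. It intertwines $\Ind_{c,d}$ with $\Ind'_{c,d}[\langle d,c\rangle'-\langle d,c\rangle]$. This is proved in \cite[\S10.2]{Lus} using only base change and the compatibility of the Fourier transform with linear maps, so it holds for twisted D-modules. Hence exceptional cuspidal objects are preserved.

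Suppose $K$ is of Lie type. The symbol $\operatorname{tr}(x_hx_h^*)$ of the Euler field of the arrow $h$ vanishes on nilpotent representations, so $K$ is monodromic for scaling $x_h$. Its Fourier transform is therefore regular, with the same characteristic cycle \cite[\S7]{Bry}. The transform of $L_\Bi$ is $L'_\Bi$ shifted by an integer congruent to $\be_i\be_j$ modulo $2$, independently of $\Bi$. So the transform of $K$ is of Lie type.

\emph{Reflection.} Let $i$ be a source with $\chi_i\notin\Z$. Let $\hat X_c\subset X_c$ be the open locus where $V_i\to\bigoplus_{i\to j}V_j$ is injective. The kernel of this map splits off as a direct summand. So the locus where it has dimension $k>0$ is a unipotent gerbe over $\hat X_{c-k\al_i}\times B\mathrm{GL}(k)$. This locus carries no twisted D-modules, because $\chi_i\notin\Z$. Hence $*$-extension from $\hat X_c$ is a t-exact equivalence onto $\sD_c$. By base change, $\Ind_{c,d}$ can be computed using only exact sequences whose terms lie in the loci $\hat X$.

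Reverse all the arrows at $i$. The same statements hold for the twist $s_i\chi$ and the locus $\hat X'$ where $\bigoplus V_j\to V_i$ is surjective. The reflection functor of \cite{BGP} replaces $V_i$ by the cokernel $V_i'$. It is an equivalence of exact categories, so it identifies $\hat X_c$ with $\hat X'_{s_ic}$ and identifies the stacks of exact sequences. The sequence $0\to\mathscr V_i\to\bigoplus\mathscr V_j\to\mathscr V'_i\to0$ shows that the twist $\chi$ becomes $s_i\chi$, and that the condition on Chern classes is preserved. We obtain equivalences $\sD_c\to\sD'_{s_ic}$ which commute with $\Ind$. They preserve regularity and exceptional cuspidal objects.

Finally, a homogeneous Lie polynomial of degree $\be\neq\al_i$ is a Lie polynomial in the functions $\operatorname{ad}(1_i)^k1_j$ with $j\neq i$. At a point where the kernel has dimension $z$, such a function has value $\pm k!\sum_l(-1)^l\binom zl$. So it is $\pm k!$ times the characteristic function of $\hat X_{\al_j+k\al_i}$. The same holds for $\hat X'$. The reflection functor matches these characteristic functions and respects products, so it preserves Lie type.
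\end{proof}

The $C_\be$ have distinct dimension vectors, so they form a cuspidal system. \emph{For the rest of this section, $\Gamma$ has no loops.} We take the $C_\be$ of Lie type, and write $\sF_\be,\sE_\be$ for their functors. Theorem~\ref{th:2functor} gives the 2-functor $\tU_\chi\to\cQ^\la_\chi$ of Theorem~\ref{th:A}.

\subsection{Harish-Chandra bimodules}
Let $Z\subset\fM^\la_{\mu'}\times\fM^\la_\mu$ be the locus where the traces along all cycles of the doubled framed quiver agree. A coherent bimodule is {\bf Harish-Chandra} if it is supported on $Z$ and has a lattice whose classical limit is killed by the global functions vanishing on $Z$. Bounded complexes with such cohomology are closed under convolution \cite[\S6.1]{BPW}.

\begin{proposition}
For $\be\in\Pi_\chi$, both $\sF_\be$ and $\sE_\be$ are bounded complexes with Harish-Chandra cohomology.
\end{proposition}
\begin{proof}
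The D-module in \eqref{eq:kernel} is bounded and regular holonomic, since $p_1\times p_2$ is representable. It is obtained from the kernel of the identity functor by applying $-*C_\be$ in one variable. Let $(x,x'')$ be a point of its singular support. By the estimates for smooth pullback and proper pushforward, $x$ has a subrepresentation $x'$ such that $(x',x'')$ is in the singular support of the identity kernel and $x/x'$ is in that of $C_\be$.

If $x$ and $x''$ are stable, then so is $x'$. The identity kernel reduces to the diagonal bimodule, so $x'\cong x''$. As $x/x'$ is nilpotent, $(x,x'')$ lies in $Z$. The lattice comes from a good filtration whose associated graded has radical annihilator, which exists by regularity, as in \cite[\S3.2]{Web}. The same argument for $\DD C_\be$ handles $\sE_\be$.
\end{proof}

In particular, the action preserves bounded coherent complexes supported on the {\bf cores}, the projective subvarieties of nilpotent representations.

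\subsection{Decategorification}
The map $\CC$ takes convolution of Harish-Chandra bimodules to convolution in $H^{BM}_{top}(Z)$ \cite[\S6.2]{BPW}. Nakajima's homomorphism sends the Chevalley generators to the Hecke correspondences, with signs. By \cite[\S3.4]{Web}, these are up to sign the cycles of the bimodules $\sE_i^0,\sF_i^0$ defined by the dualizing sheaf of $X_{\al_i}$ at $\chi=0$. We fix the signs by
\[\Nak(e_i)=\CC(\sE^0_i),\qquad\Nak(f_i)=\CC(\sF^0_i).\]
This choice satisfies the relations of $\dot U(\fg)$ by Theorem~\ref{th:2functor} for $\chi=0$, since all the 2-morphisms there have even degree.

\begin{proposition}
For $\be\in\Pi_\chi$ there are $e_\be\in\fg_\be$ and $f_\be\in\fg_{-\be}$ with $[e_\be,f_\be]=\be^\vee$ such that $\CC(\sE_\be)=\Nak(e_\be)$ and $\CC(\sF_\be)=\Nak(f_\be)$, for all $\la$ and $\mu$.
\end{proposition}
\begin{proof}
Write $\eu(C_\be)=\sum z_\Bi1_\Bi$, where $\sum z_\Bi\Bi$ is a Lie polynomial. The function $\eu$ of the D-module in \eqref{eq:kernel} depends linearly on $\eu(K)$ and does not depend on the twist. So the same is true of its characteristic cycle, and
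\[\CC(\sF_\be)=\sum z_\Bi\CC(\sF^0_{i_n}\cdots\sF^0_{i_1})=\Nak(f_\be),\qquad\text{where }f_\be=\sum z_\Bi f_{i_n}\cdots f_{i_1}.\]
Reversing words preserves Lie polynomials, so $f_\be\in\fg_{-\be}$. Since $\eu(\DD K)=\eu(K)$, the same argument gives $\CC(\sE_\be)=\Nak(e_\be)$ with $e_\be=\sum z_\Bi e_{i_1}\cdots e_{i_n}$. The bracket $[e_\be,f_\be]$ is a multiple of $\be^\vee$. Taking cycles in \eqref{eq:inv2}, with $\mu=\la$ regular, shows that the multiple is $1$.
\end{proof}

With Lemma~\ref{lem:roots}, this proves the first paragraph of Theorem~\ref{th:A}.

\subsection{Optimality}
\begin{lemma}\label{lem:capelli}
Let $\mu=\la-v$, with $w_i>v_i$ for all $i$. If some non-zero coherent $\A_\mu$-module is supported on the core, then $\chi(v)\in\Z$.
\end{lemma}
\begin{proof}
Write the module as $\red N$ with $N$ coherent. For $\ell\gg0$ the space $N_{\ell\theta}$ is non-zero and finite dimensional, since the core is projective. The Lie algebra $\bigoplus\mathfrak{gl}(w_i)$ acts on it through the vector fields on $\bigoplus\Hom(\C^{v_i},\C^{w_i})$. Let $(h_{i,k})$ be the highest weight of a simple submodule.

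As $w_i>v_i$, the Capelli identity \cite{HU} says that the Capelli determinant of $\mathfrak{gl}(w_i)$ maps to zero in $D(E)$. Its eigenvalue is $\prod_k(h_{i,k}+w_i-k)$. So for each $i$ one of the $h_{i,k}$ is an integer, and hence all are. Their total sum is the eigenvalue of the Euler field of $\bigoplus\Hom(\C^{v_i},\C^{w_i})$. Up to sign, this is the vector field of the scalar subgroup of $G$, which acts on $N_{\ell\theta}$ by $\pm\chi(v)$ modulo $\Z$.
\end{proof}

\begin{corollary}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e\in\fg_\be$ and $f\in\fg_{-\be}$, where $\be$ is a positive root, and let $w_i>\be_i$ for all $i$. If the restriction of $\Nak$ to this triple lifts to a categorical action in $\cQ^\la_\chi$ by complexes of Harish-Chandra bimodules, then $\be$ is real and integral.
\end{corollary}
\begin{proof}
Let $\sE,\sF$ be the functors. The variety $\fM^\la_\la$ is a point and $\sA_{\la+\be}=0$. If $\la(h)<0$, then \eqref{eq:inv3} makes the identity of $\sA_\la$ a summand of $\sF\sE=0$, up to shift. So $\la(h)=2\be^\vee(\la)/(\be,\be)$ is positive, and $\be$ is real. By \eqref{eq:inv2}, the complex $\sF(\A_\la)$ is non-zero. It is supported on the core, so Lemma~\ref{lem:capelli} gives $\chi(\be)\in\Z$.
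\end{proof}

This is the second paragraph of Theorem~\ref{th:A}.

\section{The proof of Theorem~\ref{th:2functor}}\label{sec:proof}

Fix a cuspidal system. The first three lemmata establish the KLR relations among the $K_a$, before any framing is introduced. The next two prepare the inversion relations.

For a word $\Ba=(a_1,\dots,a_n)$, put $K_\Ba=K_{a_1}*\cdots*K_{a_n}$ and $K^\boxtimes=K_{a_1}\boxtimes\cdots\boxtimes K_{a_n}$. Let $x_k$ act on $\Ext^\bullet(K_\Ba,-)$ and $\Ext^\bullet(K^\boxtimes,-)$ through $y$ on the $k$th factor of the source.

\begin{lemma}\label{lem:free}
Let $\Bb$ be a rearrangement of $\Ba$. Then $\Ext^\bullet(K_\Ba,K_\Bb)$ is free over $\C[x_1,\dots,x_n]$, with one generator of even degree for each permutation taking $\Ba$ to $\Bb$. The identity permutation gives the identity map. The transposition of $(a,b)$ gives a generator $\psi\colon K_a*K_b\to K_b*K_a$ of degree $-2\langle\be_b,\be_a\rangle$.
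\end{lemma}
\begin{proof}
All proper restrictions of a cuspidal object vanish. By repeated use of Lemma~\ref{lem:mackey}, the restriction of $K_\Bb$ to $\prod X_{\be_{a_k}}$ is filtered by even shifts of external products of the $K_{b_k}$, taken in various orders. Applying $\Ext^\bullet(K^\boxtimes,-)$ to a piece gives a free module of rank one if its labels agree with $\Ba$, and zero otherwise. The connecting maps vanish by parity.
\end{proof}

Let $\oplus$ be the direct sum map on stacks. It factors as $ps$, where $s$ is the section of $q$ given by split flags. Applying $s^!$ to the unit $q^!\to p^!p_*q^!$ gives a map
\[\kappa\colon N_1\boxtimes\cdots\boxtimes N_n\to\oplus^!(N_1*\cdots*N_n),\]
which is natural and compatible with associativity. Fix $\Ba$, and let $R$ be the localization of $\C[x_1,\dots,x_n]$ at all the differences $x_k-x_l$ with $k\neq l$. Put
\[\Phi(N)=\Ext^\bullet(K^\boxtimes,\oplus^!N)\otimes_{\C[x_1,\dots,x_n]}R,\]
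and let $e\in\Phi(K_\Ba)$ be the class of $\kappa$.

\begin{lemma}\label{lem:loc}
For every $N$, the map $f\mapsto f(e)$ induces an isomorphism $\Ext^\bullet(K_\Ba,N)\otimes R\to\Phi(N)$.
\end{lemma}
\begin{proof}
Write $E^+/G^+$ for the stack of flags, and $E^0/G^0=\prod X_{\be_{a_k}}$. Pullback along the affine bundle $E^+/G^0\to E^+/G^+$ is fully faithful. Consider the vector bundle $\pi\colon E^+/G^0\to E^0/G^0$, with zero section $s$ and open complement $j$. Our map is
\[s^!\colon\Ext^\bullet(\pi^!K^\boxtimes,N')\to\Ext^\bullet(K^\boxtimes,s^!N'),\]
where $N'$ is the $!$-pullback of $N$. Since the $K_a$ are exceptional, the Euler class of $\pi$ acts on $K^\boxtimes$ by a product of differences $x_k-x_l$, which is a unit in $R$.

Now use the triangle $s_*s^!N'\to N'\to j_*j^*N'$. On the first term, our map is identified by adjunction with multiplication by the Euler class. On the third term, the target is zero and the source is killed by the Euler class.
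\end{proof}

\begin{lemma}\label{lem:klr}
The inequalities \eqref{eq:cartan} hold, and the generators $\psi$ can be chosen to satisfy \eqref{eq:klr1} and \eqref{eq:klr2}.
\end{lemma}
\begin{proof}
Direct sum is symmetric, so $\Phi$ is unchanged when $\Ba$ is rearranged, apart from the numbering of the variables. Thus $\kappa$ gives an element $e_w\in\Phi(K_{w\Ba})$ for each permutation $w$. On $e_w$, the endomorphism $y_k$ acts by the variable of the factor in position $k$.

First let $\Ba=(a,b)$. Write $e'$ for the element given by the transposition, and put $z=x_1-x_2$ and $k=-\langle\be_b,\be_a\rangle$. The units of $R$ are the non-zero multiples of powers of $z$. By Lemmata~\ref{lem:free} and~\ref{lem:loc} for the word $(b,a)$, the element $e'$ belongs to a basis of $\Phi(K_b*K_a)$.

Suppose $a\neq b$. This module has rank one, and $\psi(e)$ is also a basis. Comparing degrees and rescaling $\psi$, we get
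\begin{equation}\label{eq:psi1}
\psi(e)=z^ke'.
\end{equation}
Doing the same for $(b,a)$ gives $\psi^2(e)=Q_{ab}(x_1,x_2)e$. By Lemma~\ref{lem:free}, $Q_{ab}$ must be a polynomial, so $(\be_a,\be_b)\leq0$.

Suppose $a=b$. Then $e,\psi(e)$ is a basis. The elements $e,e'$ are eigenvectors of $y_1$ whose eigenvalues differ by a unit, and each belongs to a basis. So together they form a basis. After rescaling $\psi$, we have $\psi(e)=z^ke'+ge$ with $g\in R$ homogeneous. By symmetry, $\psi(e')=(-z)^ke+g'e'$, where $g'=g(x_2,x_1)$. Hence
\begin{align*}
y_1\psi(e)&=x_2\psi(e)+zg\,e,\\
\psi^2(e)&=(g+g')\psi(e)+\big((-1)^kz^{2k}-gg'\big)e .
\end{align*}
By Lemma~\ref{lem:free}, all these coefficients are polynomials. So $g$ has at most a simple pole along $z=0$, and therefore $k\geq-1$; that is, $(\be_a,\be_a)\leq2$. If $k\geq0$, then $gg'$ has no pole, so $g$ is a polynomial. Subtracting it from $\psi$ gives \eqref{eq:psi1} again. If $k=-1$, then $g=\pm z^{-1}$. After changing the sign of $\psi$ if necessary,
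\begin{equation}\label{eq:psi2}
\psi(e)=(e-\varsigma_ae')/z\qquad\text{with }\varsigma_a=\pm1 .
\end{equation}

Now let $\Ba$ have any length. Since $\kappa$ is natural and associative, $\psi_k$ acts on $e_w$ by \eqref{eq:psi1} or \eqref{eq:psi2}, with the variables in positions $k,k+1$ in place of $x_1,x_2$. Multiply $e_w$ by $\varsigma_a$ for each pair of factors with the same real label $a$ which $w$ inverts. This makes all the signs $\varsigma_a$ equal to $1$.

By Lemmata~\ref{lem:free} and~\ref{lem:loc}, it suffices to check the relations on $e$. The relations \eqref{eq:klr1} are immediate from the formulas. For $\Ba=(a,b,a)$ with $a$ real and $b\neq a$, we find
\[\psi_1\psi_2\psi_1(e)=\frac{Q_{ab}(x_1,x_2)e-\varpi e_{w_0}}{x_1-x_3},\qquad\psi_2\psi_1\psi_2(e)=\frac{Q_{ab}(x_3,x_2)e-\varpi e_{w_0}}{x_1-x_3},\]
where $w_0$ is the longest permutation and $\varpi=(x_1-x_2)^{-\langle\be_b,\be_a\rangle}(x_2-x_3)^{-\langle\be_a,\be_b\rangle}$. This gives \eqref{eq:klr2}. For three equal real labels, \eqref{eq:klr2} is the braid relation for divided differences. In the remaining cases at most one crossing is of type \eqref{eq:psi2}, the factor contributed by the others is symmetric in its two variables, and the two sides agree term by term.
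\end{proof}

\emph{From now on, all complexes are bounded below.} Let $\tE_b$ be the right adjoint of $-*K_b$ on the categories $\sD_c$. Let $\tilde\iota,\tilde\epsilon,\tilde\sigma$ be the unit, the counit, and the map defined from $\psi$ as in Definition~\ref{def:U}. The functor $\tE_b$ is $\Res_{c-\be_b,\be_b}$ followed by $\RHom(K_b,-)$ in the second variable. There are compact objects mapping to $K_b$ with cones in arbitrarily negative degrees. So on complexes bounded below, $\RHom(K_b,-)$ commutes with external products and induction in the other variables.

\begin{lemma}\label{lem:boson}
For $M\in\sD_m$, the map $(\tilde\sigma,\tilde\iota,y\tilde\iota,y^2\tilde\iota,\dots)$ is an isomorphism
\begin{equation}\label{eq:boson}
(\tE_bM)*K_a[2\langle\be_b,\be_a\rangle]\ \oplus\ \delta_{ab}\,M\otimes\C[y]\ \cong\ \tE_b(M*K_a).
\end{equation}
There is also an isomorphism, compatible with the action of $y$ on $K_a$,
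\begin{equation}\label{eq:left}
\red\tE_b(K_a*M)\ \cong\ \delta_{ab}\,\red M\otimes\C[y]\,[2\langle\be_a,m\rangle].
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:mackey} with $d'=\be_b$. A piece vanishes if it involves a proper restriction of $K_a$. It is killed by $\RHom(K_b,-)$ if it is properly induced in the second variable. For $K_a*M$, the two remaining pieces are $K_a*\tE_bM$, which lies in $\sJ$, and $M\otimes\Ext^\bullet(K_b,K_a)[2\langle\be_a,m\rangle]$. This proves \eqref{eq:left}.

For $M*K_a$, where $M$ may now be framed or not, we get a triangle
\[M\otimes\Ext^\bullet(K_b,K_a)\to\tE_b(M*K_a)\xrightarrow{\ \tau\ }(\tE_bM)*K_a[2\langle\be_b,\be_a\rangle].\]
The first map comes from the stratum $U=U'$, so its components are the $y^k\tilde\iota$. The map $\tau$ is restriction to the open stratum $U+U'=V$. It suffices to show that $\tau\tilde\sigma$ is a non-zero scalar. We omit shifts.

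Let $\phi\colon N*\tE_bN'\to\tE_b(N*N')$ be adjoint to $1*\tilde\epsilon$; it comes from the closed stratum $U\subset U'$. As maps $N*\tE_b(K_b*K_a)\to\tE_b(N*K_b)*K_a$, we have
\[\tau\phi=(\phi*1)(1*\tau).\]
Indeed, both sides are computed on the stack of flags $U_1\subset U_2\subset V$ with a further subrepresentation $U'$. There $\phi$ forgets supports in the closed locus $U_1\subset U'$, and $\tau$ restricts to the open locus $U_2+U'=V$. These operations commute.

Let $\psi^\flat\colon K_a\to\tE_b(K_b*K_a)$ be adjoint to $\psi$. By construction, $\psi$ restricts to a generator on the open stratum. So $\tau\psi^\flat\colon K_a\to\C[y]\otimes K_a$ is a non-zero multiple $\zeta$ of the inclusion of $1\otimes K_a$. With $N=\tE_bM$ we have $\tilde\sigma=\tE_b(\tilde\epsilon*1)\,\phi\,(1*\psi^\flat)$. The naturality of $\tau$ now gives
\[\tau\tilde\sigma=(\tE_b\tilde\epsilon*1)(\phi*1)(1*\tau\psi^\flat)=\zeta\,(\tE_b\tilde\epsilon*1)(\tilde\iota*1)=\zeta.\qedhere\]
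\end{proof}

Write $\sF_a,\sE_a$ for $\sF_{K_a},\sE_{K_a}$. By adjunction, $\red_*\sE_a=\tE_a\red_*$. The next lemma is the analogue of the resolution in \cite{KK}.

\begin{lemma}\label{lem:resolution}
For $M\in\sJ^\perp\subset\sD_m$, there is a triangle
\[K_a*M[2\langle m,\be_a\rangle]\to M*K_a\to\red_*\sF_a\red M ,\]
whose first map commutes with $y$ and whose second map is the unit of adjunction.
\end{lemma}
\begin{proof}
Let $\gamma\neq0$ be unframed. By Lemma~\ref{lem:mackey}, the functor $\Res_{\gamma,m+\be_a-\gamma}$ kills both $K_a*M$ and $M*K_a$ unless $\gamma=\be_a$. In that case, the unit $K_a\boxtimes M\to\Res(K_a*M)$ is an isomorphism, and there is an isomorphism $K_a\boxtimes M[2\langle m,\be_a\rangle]\cong\Res(M*K_a)$ which is natural in $K_a$. Let the first map be adjoint to the latter. Then its cone lies in $\sJ^\perp$, while its source lies in $\sJ$. So the cone is $\red_*\red(M*K_a)$.
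\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2functor}]
The maps $y$ and $\psi$ induce 2-morphisms between the functors $\sF_a$, and these satisfy the KLR relations by Lemma~\ref{lem:klr}. It remains to invert \eqref{eq:inv1}--\eqref{eq:inv3}. All the functors are continuous, so it suffices to do this on the projective generator $P\in\sA_\mu$ of Proposition~\ref{prop:window}.

Put $M=\red_*P$, which is bounded below since $\red$ is t-exact. Apply $\red\tE_b$ to the triangle of Lemma~\ref{lem:resolution}. Its second map becomes the canonical map $\red\tE_b(M*K_a)\to\sE_b\sF_aP$, which carries $\tilde\sigma,\tilde\iota$ to $\sigma,\iota$. If $a\neq b$, the first term vanishes by \eqref{eq:left}. Then \eqref{eq:boson} shows that $\sigma$ is invertible.

Now let $a=b$, and drop the index. Put $n=\be^\vee(\mu)$. By \eqref{eq:n} and Lemma~\ref{lem:boson}, the triangle is
\begin{equation}\label{eq:final}
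P\otimes\C[y]\,[-2n]\xrightarrow{\ f\ }\sF\sE P[2\langle\be,\be\rangle]\ \oplus\ P\otimes\C[y]\xrightarrow{(\sigma,\iota,y\iota,\dots)}\sE\sF P .
\end{equation}
The map $f$ commutes with $y$. By \eqref{eq:klr1}, we have $y\tilde\sigma=\tilde\sigma y-\dre\,\tilde\iota\tilde\epsilon$. So on the middle term, $y$ acts in the usual way on both summands, with an extra component $-\dre\epsilon$ from the first summand to $Py^0$.

Since $\Ext^k(P,P)=0$ for $k\neq0$, the restriction of $f$ to $Py^j$ has the form $(y^ju,\ t_jy^{n+j})$. Here $u$ is a map from $P$ to a shift of $\sF\sE P$, and $t_j\in\End(P)$ is zero if $n+j<0$. Commutation with $y$ says that
\[t_{j+1}=t_j-\dre\,\epsilon y^ju .\]
In the real case, $\epsilon y^ju$ has degree $2(n+j+1)$, so it vanishes unless $j=-n-1$. Hence $t_j$ has a constant value $t$ for $j\geq\max(0,-n)$, and
\begin{equation}\label{eq:t}
t=-\dre\,\epsilon y^{-n-1}u\qquad\text{if }n<0 .
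\end{equation}
The complexes $\sF\sE P$ and $\sE\sF P$ are bounded. So in large even degrees, the map induced by $f$ on cohomology is an isomorphism and equals $t$. Thus $t$ is invertible.

Suppose $n\geq0$. Then $f$ followed by the projection to $P\otimes y^n\C[y]$ is an isomorphism. So the complementary summand of the middle term of \eqref{eq:final} maps isomorphically to $\sE\sF P$. This is \eqref{eq:inv2}.

Suppose $n<0$. If the index is not real, then \eqref{eq:t} forces $P=0$, and there is nothing to prove. Otherwise, cancel $P\otimes y^{-n}\C[y]$ in the first term of \eqref{eq:final} against $P\otimes\C[y]$ in the second. Omitting shifts, this leaves a triangle
\[P^{\oplus-n}\xrightarrow{(u,yu,\dots,y^{-n-1}u)}\sF\sE P\xrightarrow{\ \sigma\ }\sE\sF P .\]
The composite of its first map with $(\epsilon,\epsilon y,\dots,\epsilon y^{-n-1})$ is the matrix $(\epsilon y^{i+j}u)$. This matrix is antidiagonal with entries $-t$, so it is invertible. The triangle therefore splits, and \eqref{eq:inv3} is an isomorphism.
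\end{proof}

\end{document}
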